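\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[An explicit Lipschitz subaction]{An explicit Lipschitz subaction near a hyperbolic set of a $C^1$ flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperbolic flow, positive Liv\v{s}ic theorem, subaction, Lipschitz envelope}


\begin{abstract}
The positive Liv\v{s}ic theorem of Su and Thieullen provides, near a locally maximal hyperbolic set of a $C^1$ flow, a Lipschitz subaction with Lipschitz Lie derivative for every Lipschitz observable. We give a short proof of the full statement. The infimum of the backward Birkhoff integrals is a priori regular only along unstable manifolds. We show that its Lipschitz envelope satisfies the subaction inequality for all large times. Two explicit corrections then finish the construction. The only result of hyperbolic theory that we quote is the stable manifold theorem. No pseudo orbit, Poincar\'e section or Lax-Oleinik operator is needed.
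\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%

Throughout the article $(M,V,f)$ denotes a {\it $C^1$ flow}: $M$ is a Riemannian manifold without boundary, possibly non compact, $V$ is a complete $C^1$ vector field without zeros, and $f=(f^t)_{t\in\mathbb{R}}$ is the flow of $V$. Lipschitz constants refer to the Riemannian distance $d$.

\begin{definition}\label{Definition:Hyperbolic}
Let $\Lambda\subseteq M$ be nonempty, compact and invariant under $f$.
\begin{enumerate}
\item We call $\Lambda$ {\it hyperbolic} if it carries a continuous $Tf^t$-invariant splitting $T_xM=E^u(x)\oplus\mathbb{R}V(x)\oplus E^s(x)$ such that, for some $C_\Lambda\geq1$, some $\lambda^s<0<\lambda^u$, and all $x\in\Lambda$, $t\geq0$,
\[
\begin{cases}
\forall\,\xi\in E^s(x), & \|T_xf^t(\xi)\|\leq C_\Lambda\, e^{t\lambda^s}\|\xi\|,\\
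\forall\,\xi\in E^u(x), & \|T_xf^t(\xi)\|\geq C_\Lambda^{-1}e^{t\lambda^u}\|\xi\|.
\end{cases}
\]
\item We call $\Lambda$ {\it locally maximal} if $\Lambda=\bigcap_{t\in\mathbb{R}}f^t(U)$ for some relatively compact open set $U$.
\end{enumerate}
\end{definition}

The Birkhoff integrals of a continuous function $\phi$, and the Lie derivative of a function $u$ differentiable along the flow, are written
\[
S_t\phi(x):=\int_0^t\phi\circ f^s(x)\,ds \quad (t\in\mathbb{R}),\qquad
\mathcal{L}_V[u](x):=\frac{d}{dt}\Big|_{t=0}u\circ f^t(x).
\]
We use the vocabulary of ergodic optimization, surveyed in \cite{Jenkinson2019}.

\begin{definition}
Let $\phi:M\to\mathbb{R}$ be Lipschitz.
\begin{enumerate}
\item Its {\it ergodic minimizing value} on $\Lambda$ is
\[
\bar\phi_\Lambda:=\lim_{t\to+\infty}\frac1t\inf_{x\in\Lambda}S_t\phi(x).
\]
\item A {\it subaction} of $\phi$ is a continuous function $u$, defined near $\Lambda$, whose Lie derivative exists, is continuous, and is at most $\phi-\bar\phi_\Lambda$.
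\item We call $\phi$ {\it normalized} if $\Lip(\phi)\leq1$ and $\bar\phi_\Lambda=0$.
\end{enumerate}
\end{definition}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Su, Thieullen {\cite[Theorem 1.3]{SuThieullen2022}}]\label{Theorem:Main}
Let $\Lambda$ be a connected locally maximal hyperbolic set of a $C^1$ flow $(M,V,f)$. One can find an open set $\Omega\supseteq\Lambda$ and a constant $K_\Lambda>0$ with the following property. Every Lipschitz function $\phi:M\to\mathbb{R}$ admits a function $u:\Omega\to\mathbb{R}$ such that
\begin{enumerate}
\item $\Lip(u)\leq K_\Lambda\Lip(\phi)$,
\item $\mathcal{L}_V[u]$ exists at every point of $\Omega$,
\item $\Lip(\mathcal{L}_V[u])\leq K_\Lambda\Lip(\phi)$,
\item $\mathcal{L}_V[u]\leq\phi-\bar\phi_\Lambda$ on $\Omega$.
\end{enumerate}
\end{theorem}

The theorem is deduced from Theorems \ref{Theorem:Envelope} and \ref{Theorem:Convexity} at the end of section~\ref{Section:Extension}. The connectedness of $\Lambda$ serves only to replace $M$ by one of its components, so that $d$ is finite. We assume this done.

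The subaction is given by four formulas. Let $\phi$ be normalized and let $\rho:=d(\cdot,\Lambda)$. For suitable constants $L,\tau,A$, independent of $\phi$, we put
\begin{align}
h_\phi(x)&:=\inf_{t\geq0}\int_{-t}^0\phi\circ f^s(x)\,ds &&(x\in\Lambda), \label{Equation:h}\\
v(y)&:=\inf_{x\in\Lambda}\big\{h_\phi(x)+L\,d(x,y)\big\} &&(y\in M), \label{Equation:v}\\
w&:=v-A\,(\rho-\rho\circ f^{-\tau}), \label{Equation:w}\\
u&:=\frac1\tau\int_0^\tau\big(w\circ f^t-S_t\phi\big)\,dt. \label{Equation:u}
\end{align}

The article follows these formulas. In section \ref{Section:Envelope} we prove that $v\circ f^\tau-v\leq S_\tau\phi$ on $\Lambda$. In section \ref{Section:Extension} we prove that $w$ satisfies the same inequality on a neighborhood of $\Lambda$, and that $u$ is a subaction there. Appendix \ref{Appendix:Product} derives the local product structure, in the form we use, from the stable manifold theorem.

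H\"older subactions for hyperbolic flows were obtained by Lopes, Thieullen \cite{LopesThieullen2005} and, in integrated form, by Pollicott, Sharp \cite{PollicottSharp2004}. For maps, Lipschitz subactions are due to Bousch \cite{Bousch2011} and to Su, Thieullen, Yu \cite{SuThieullenYu2024}; see \cite{HaoHuangJenkinsonLi2026,JenkinsonZhangZhao2026} for recent developments. Huang, Lian, Ma, Xu, Zhang \cite[Section 3.3]{HuangLianMaXuZhang2019} found a Lipschitz solution of $v\circ f^\tau-v\leq S_\tau\phi$ on $\Lambda$, for one large $\tau$, when $\Lambda$ is an Axiom A attractor of a $C^2$ flow.

The proof of Theorem \ref{Theorem:Main} in \cite{SuThieullen2022} has three stages. A penalized action is first bounded from below on all paths near $\Lambda$, by means of flow boxes, Poincar\'e maps and a shadowing lemma with summed errors taken from \cite{SuThieullenYu2024}. A fixed point of a Lax-Oleinik semigroup is then constructed, and finally it is smoothed box by box. By contrast, \eqref{Equation:v} involves only true orbits followed by a single jump. Our main observation is that further jumps are unnecessary, because this one can be pushed forward in time and halved at a cost proportional to its size (Lemma \ref{Lemma:Push}). This removes both the shadowing and the fixed point, and the same lemma shows that $h_\phi$ is bounded without any closing lemma. The analysis of paths outside $\Lambda$ is replaced by \eqref{Equation:w}, and the smoothing by \eqref{Equation:u}.

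Several ingredients are borrowed. The function \eqref{Equation:h} is the classical subaction of expanding dynamics \cite{ConzeGuivarch1993,ContrerasLopesThieullen2001}, and \eqref{Equation:v} is the usual Lipschitz envelope, as in McShane's extension formula \cite{McShane1934}. Comparing Birkhoff integrals along stable and unstable manifolds goes back to Liv\v{s}ic \cite{Livsic1971}. The idea of gluing two pieces of orbit, and paying for it with the decrease of a linear penalty, is that of Bousch's rectification \cite{Bousch2011}. The pigeonhole argument in Lemma \ref{Lemma:Bounded} plays the role of the decomposition into cycles in \cite[Section 2]{SuThieullen2022}. Functions with positive second difference along orbits are familiar from the work of Lewowicz \cite{Lewowicz1980}. Time averages such as \eqref{Equation:u} are standard, and one is used for another purpose in the proof of \cite[Corollary 1.4]{SuThieullen2022}.

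%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lipschitz envelope}
\label{Section:Envelope}
%%%%%%%%%%%%%%%%%%%%%%%

From now on $\Lambda$ is a locally maximal hyperbolic set, and all constants depend only on the flow and on $\Lambda$.

\begin{theorem}\label{Theorem:Envelope}
There exist $L,\tau_0>0$ such that, for every normalized $\phi$, the function $v$ defined by \eqref{Equation:v} is finite and $L$-Lipschitz on $M$, and
\[
\forall\,y\in\Lambda,\ \forall\,t\geq\tau_0,\quad v\circ f^t(y)-v(y)\leq S_t\phi(y).
\]
\end{theorem}

In this section hyperbolicity enters only through the following classical fact, whose proof is recalled in Appendix \ref{Appendix:Product}.

\begin{lemma}[Local product structure]\label{Lemma:Product}
There exist $C,\lambda,\delta>0$ such that, for all $x,y\in\Lambda$ with $d(x,y)\leq\delta$, there are $z\in\Lambda$ and $a\in\mathbb{R}$ satisfying
\begin{equation}\label{Equation:Product}
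|a|\leq C\,d(x,y),\qquad
\forall\,t\geq0,\
\begin{cases}
d(f^{-t}(z),f^{-t}(x))\leq Ce^{-\lambda t}\,d(x,y),\\
d(f^{t+a}(z),f^{t}(y))\leq Ce^{-\lambda t}\,d(x,y).
\end{cases}
\end{equation}
\end{lemma}

\begin{notation}
We fix $\tau_0\geq C\delta$ such that $Ce^{-\lambda\tau_0}\leq\frac12$, and we put
\[
D:=1+\diam(\Lambda),\qquad C_1:=C\Big(D+\frac2\lambda\Big).
\]
As $\min_\Lambda\phi\leq\bar\phi_\Lambda\leq\max_\Lambda\phi$, a normalized $\phi$ satisfies $|\phi|\leq D-1$ on $\Lambda$. For any continuous $\psi:\Lambda\to\mathbb{R}$, formula \eqref{Equation:h} defines $h_\psi:\Lambda\to[-\infty,0]$.
\end{notation}

The next lemma trades a jump from $x$ to $y$ for a jump, half as long, from some point $x'$ to $f^t(y)$.

\begin{lemma}\label{Lemma:Push}
Let $\psi:\Lambda\to[-D,D]$ be $1$-Lipschitz, $t\geq\tau_0$, and $x,y\in\Lambda$ with $d(x,y)\leq\delta$. Then there exists $x'\in\Lambda$ such that
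\[
d(x',f^t(y))\leq\tfrac12\,d(x,y),\qquad
h_\psi(x')\leq h_\psi(x)+S_t\psi(y)+C_1\,d(x,y).
\]
\end{lemma}

\begin{proof}
Take $z$ and $a$ from Lemma \ref{Lemma:Product} and let $x':=f^{t+a}(z)$. The first inequality holds by the choice of $\tau_0$. Since $t+a\geq0$, every piece of orbit ending at $z$ can be prolonged up to $x'$, so that
\[
h_\psi(x')\leq h_\psi(z)+S_{t+a}\psi(z)=h_\psi(z)+S_a\psi(z)+S_t\psi(f^a(z)).
\]
We bound these three terms by \eqref{Equation:Product}, integrating the exponential estimates for the first and the last:
\begin{gather*}
h_\psi(z)\leq h_\psi(x)+\frac C\lambda\,d(x,y),\qquad S_a\psi(z)\leq DC\,d(x,y),\\
S_t\psi(f^a(z))\leq S_t\psi(y)+\frac C\lambda\,d(x,y).
\end{gather*}
Their sum gives the second inequality.
\end{proof}

We apply Lemma \ref{Lemma:Push} twice. The first application bounds $h_\phi$.

\begin{lemma}\label{Lemma:Bounded}
There exists $B>0$ such that $-B\leq h_\phi\leq0$ for every normalized $\phi$.
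\end{lemma}

\begin{proof}
{\it Step 1.} Let $b:=C_1\delta+D\tau_0$. We claim that, for $y\in\Lambda$ and $t\geq0$,
\begin{equation}\label{Equation:Return}
d(f^t(y),y)\leq\delta/2\quad\Longrightarrow\quad S_t\phi(y)>-b.
\end{equation}
This is clear if $t<\tau_0$. Otherwise let $0<\epsilon\leq1$ and $\psi:=\phi+\epsilon$. As $\bar\psi_\Lambda>0$, we have $S_s\psi\geq0$ on $\Lambda$ for all large $s$. Hence $h_\psi$ is bounded, and
\[
m:=\inf\{h_\psi(x):x\in\Lambda,\ d(x,y)\leq\delta\}
\]
is finite. If $d(x,y)\leq\delta$, the point $x'$ of Lemma \ref{Lemma:Push} again satisfies $d(x',y)\leq\delta/2+\delta/2$, and therefore
\[
m\leq h_\psi(x')\leq h_\psi(x)+S_t\psi(y)+C_1\delta.
\]
Taking the infimum over $x$ and cancelling $m$ gives $S_t\psi(y)\geq-C_1\delta$. We obtain \eqref{Equation:Return} by letting $\epsilon\to0$.

\medskip
{\it Step 2.} Cover $\Lambda$ by $N$ sets of diameter at most $\delta/2$ and let $B:=Nb$. Suppose that $S_t\phi(x)\leq-B$ for some $x\in\Lambda$ and $t\geq0$. For $k=0,\ldots,N$, let $t_k$ be the first time $s\geq0$ at which $S_s\phi(x)=-kb$. Then $t_0<\cdots<t_N$, and two points $f^{t_i}(x)$, $f^{t_j}(x)$ with $i<j$ lie in the same set of the cover. The integral of $\phi$ between them is $-(j-i)b\leq-b$, which contradicts \eqref{Equation:Return}. Thus $S_t\phi>-B$ on $\Lambda$ for all $t\geq0$, and $h_\phi\geq-B$.
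\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Theorem:Envelope}]
Let $L:=\max(2C_1,B/\delta)$. The function $v$ is an infimum of $L$-Lipschitz functions bounded from below by $-B$, so it is finite and $L$-Lipschitz. Fix $y\in\Lambda$ and $t\geq\tau_0$. The points $x$ with $d(x,y)>\delta$ may be discarded in \eqref{Equation:v}, since they do no better than $x=y$:
\[
h_\phi(x)+L\,d(x,y)\geq-B+L\delta\geq0\geq h_\phi(y).
\]
For each remaining $x$, Lemma \ref{Lemma:Push} gives
\begin{align*}
v\circ f^t(y)&\leq h_\phi(x')+L\,d(x',f^t(y))\\
&\leq h_\phi(x)+\Big(C_1+\frac L2\Big)d(x,y)+S_t\phi(y)\\
&\leq h_\phi(x)+L\,d(x,y)+S_t\phi(y).
\end{align*}
The infimum of the last line over these $x$ is $v(y)+S_t\phi(y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The extension to a neighborhood}
\label{Section:Extension}
%%%%%%%%%%%%%%%%%%%%%%%

Near $\Lambda$, the inequality $v\circ f^\tau-v\leq S_\tau\phi$ fails by at most a multiple of $\rho=d(\cdot,\Lambda)$. The next theorem says that $\rho$ is itself dominated by the coboundary of $\rho-\rho\circ f^{-\tau}$ under $f^\tau$, so this error can be absorbed.

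\begin{theorem}\label{Theorem:Convexity}
For every large enough $\tau$ there is an open set $\Omega\supseteq\Lambda$ on which
\[
\rho\circ f^\tau-2\rho+\rho\circ f^{-\tau}\geq\rho.
\]
\end{theorem}

The proof is a first order computation near each point of $\Lambda$.

\begin{notation}\label{Notation:Chart}
Let $P^u,P^0,P^s$ be the projections of the hyperbolic splitting. They commute with $Tf^t$ and are uniformly bounded on $\Lambda$. Given $p\in\Lambda$, we identify a neighborhood of $p$ with an open subset of $T_pM$ by a chart whose derivative at $p$ is the identity. The flow is $C^1$ and the metric is continuous. Hence, for fixed $t\in\mathbb{R}$, as $x,y\to p$ and $c\to0$,
\begin{gather}
d(f^t(x),f^t(y))=(1+o(1))\,\|T_pf^t(x-y)\|, \label{Equation:TaylorSpace}\\
f^c(x)=x+cV(p)+o(|c|). \label{Equation:TaylorTime}
\end{gather}
\end{notation}

We also use the first order form of the local product structure (Lemma~\ref{Lemma:FirstOrder}): as $x,y\to p$ in $\Lambda$, there is a point $z\in\Lambda$ such that
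\begin{equation}\label{Equation:FirstOrder}
z=x+P^u(y-x)+o(\|y-x\|),
\end{equation}
where $P^u$ is taken at $p$.

\begin{proof}[\bf Proof of Theorem \ref{Theorem:Convexity}]
By Definition \ref{Definition:Hyperbolic}, if $\tau$ is large then, for all $p\in\Lambda$ and $\xi\in T_pM$,
\begin{equation}\label{Equation:Projections}
\|P^u\xi\|\leq\tfrac14\|T_pf^\tau(\xi)\|,\qquad \|P^s\xi\|\leq\tfrac14\|T_pf^{-\tau}(\xi)\|.
\end{equation}
Fix such a $\tau$ and a point $p\in\Lambda$. Let $x\to p$ in $M$ and put
\[
r:=\rho\circ f^\tau(x)+\rho\circ f^{-\tau}(x).
\]
It suffices to show that $\rho(x)\leq r/3$ when $x$ is close enough to $p$. We may assume $x\notin\Lambda$, that is $r>0$.

As $\Lambda$ is compact and invariant, there are $x_+,x_-\in\Lambda$ with
\[
d(f^{\pm\tau}(x),f^{\pm\tau}(x_\pm))=\rho\circ f^{\pm\tau}(x).
\]
Since $r\to0$, both points tend to $p$. By \eqref{Equation:TaylorSpace} and \eqref{Equation:Projections},
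\[
\|x-x_\pm\|=O(r),\qquad \|P^u(x-x_+)\|+\|P^s(x-x_-)\|\leq\frac r4+o(r).
\]
By \eqref{Equation:FirstOrder}, $\Lambda$ contains a point $z=x_-+P^u(x_+-x_-)+o(r)$. Write $P^0(x-x_-)=cV(p)$, where $c=O(r)$. Then $f^c(z)\in\Lambda$ and, by \eqref{Equation:TaylorTime},
\[
x-f^c(z)=P^u(x-x_+)+P^s(x-x_-)+o(r).
\]
Therefore $\rho(x)\leq d(x,f^c(z))\leq r/4+o(r)$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Theorem:Main}]
If $\phi$ is constant we take $u=0$. Otherwise we replace $\phi$ by $(\phi-\bar\phi_\Lambda)/\Lip(\phi)$, and so we may assume that $\phi$ is normalized. Fix $\tau\geq\tau_0$ and $\Omega\subseteq U$ as in Theorem \ref{Theorem:Convexity}. Since $\overline U$ is compact and the flow is $C^1$, the maps $f^t$, $|t|\leq\tau$, have a common Lipschitz constant $\kappa\geq1$ on $U$. Let $A:=\kappa(2L+\tau)$, define $v,w,u$ on $M$ by \eqref{Equation:v}--\eqref{Equation:u}, and write
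\[
w_t:=w\circ f^t-S_t\phi,\qquad\text{so that}\qquad u=\frac1\tau\int_0^\tau w_t\,dt.
\]

{\it Step 1.} The function $g:=v\circ f^\tau-v-S_\tau\phi$ is $A$-Lipschitz on $U$, and nonpositive on $\Lambda$ by Theorem \ref{Theorem:Envelope}. Hence $g\leq A\rho$ on $U$, and Theorem \ref{Theorem:Convexity} gives
\[
w_\tau-w_0=g-A\,(\rho\circ f^\tau-2\rho+\rho\circ f^{-\tau})\leq0\quad\text{on }\Omega.
\]

{\it Step 2.} From $w_t\circ f^s=S_s\phi+w_{t+s}$ we obtain
\[
u\circ f^s=S_s\phi+\frac1\tau\int_s^{s+\tau}w_t\,dt.
\]
As $t\mapsto w_t(x)$ is continuous, the right side is differentiable in $s$ at every point $x$, and
\[
\mathcal{L}_V[u]=\phi+\frac{w_\tau-w_0}{\tau}\leq\phi\quad\text{on }\Omega.
\]

{\it Step 3.} For $0\leq t\leq\tau$, the function
\[
w_t=v\circ f^t-A\,(\rho\circ f^t-\rho\circ f^{t-\tau})-S_t\phi
\]
is $K$-Lipschitz on $U$, with $K:=\kappa(L+2A+\tau)$. On $\Omega$ we thus have $\Lip(u)\leq K$ and $\Lip(\mathcal{L}_V[u])\leq1+2K/\tau$. Neither $\Omega$ nor $K_\Lambda:=\max(K,1+2K/\tau)$ depends on $\phi$.
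\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%
\section{Local product structure}
\label{Appendix:Product}
%%%%%%%%%%%%%%%%%%%%%%%

The material of this appendix is standard. We include it to make clear that \eqref{Equation:Product} and \eqref{Equation:FirstOrder} require no more than a $C^1$ flow. We start from the stable manifold theorem; see Fisher, Hasselblatt \cite[Theorem 6.1.1]{FisherHasselblatt2019}, and also Katok, Hasselblatt \cite[Sections 6.2 and 17.4]{KatokHasselblatt1995}.

\begin{theorem}[Stable manifold theorem]\label{Theorem:StableManifold}
Let $\Lambda$ be a hyperbolic set of a $C^1$ flow. There exist $C_0,\lambda>0$ and embedded $C^1$ discs $W^u(x)$, $W^s(x)$, centered at each $x\in\Lambda$, such that
\begin{enumerate}
\item $W^{u/s}(x)$ is tangent to $E^{u/s}(x)$ at $x$, and depends continuously on $x$ in the $C^1$ topology,
\item \label{Item:Contraction} for every $t\geq0$,
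\[
\begin{cases}
\forall\,z\in W^u(x), & d(f^{-t}(z),f^{-t}(x))\leq C_0e^{-\lambda t}\,d(z,x),\\
\forall\,z\in W^s(x), & d(f^{t}(z),f^{t}(x))\leq C_0e^{-\lambda t}\,d(z,x).
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lemma:FirstOrder}
Assume that $\Lambda$ is also locally maximal, and let $p\in\Lambda$. There exists $C=C(p)$ such that, for all $x,y\in\Lambda$ close enough to $p$, there are $z\in\Lambda$ and $a\in\mathbb{R}$ satisfying \eqref{Equation:Product}. Moreover \eqref{Equation:FirstOrder} holds as $x,y\to p$.
\end{lemma}

\begin{proof}
We work in the chart of Notation \ref{Notation:Chart}. For $x\in\Lambda$ near $p$, parametrize $W^{u/s}(x)$ near $x$ by a map $\sigma_x^{u/s}$ defined on a fixed neighborhood of $0$ in $E^{u/s}(p)$. We do this so that $\sigma_x^{u/s}(0)=x$, the map $x\mapsto\sigma_x^{u/s}$ is continuous in the $C^1$ topology, and the derivative of $\sigma_p^{u/s}$ at $0$ is the inclusion. For small $\zeta=\zeta^u+aV(p)+\zeta^s\in T_pM$, put
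\[
H_{x,y}(\zeta):=f^a\big(\sigma_x^u(\zeta^u)\big)-\sigma_y^s(-\zeta^s).
\]
Then $H_{x,y}(0)=x-y$, and the derivative of $H_{x,y}$ at $\zeta$ tends to $\Id$ as $(x,y,\zeta)\to(p,p,0)$. So $\Id-H_{x,y}$ sends $0$ to $y-x$, and its Lipschitz constant on the ball $\{\|\zeta\|\leq2\|y-x\|\}$ tends to $0$ as $x,y\to p$. For $x,y$ close to $p$ it is a contraction of this ball into itself, and its fixed point $\zeta$ satisfies
\[
H_{x,y}(\zeta)=0,\qquad \zeta=y-x+o(\|y-x\|).
\]
The point $z:=\sigma_x^u(\zeta^u)=x+\zeta^u+o(\|\zeta\|)$ therefore satisfies \eqref{Equation:FirstOrder}. Furthermore $z\in W^u(x)$, $f^a(z)\in W^s(y)$, and $|a|$, $d(z,x)$, $d(f^a(z),y)$ are all $O(d(x,y))$. Item \ref{Item:Contraction} of Theorem \ref{Theorem:StableManifold} now gives \eqref{Equation:Product}. By \eqref{Equation:Product} the whole orbit of $z$ stays within $O(d(x,y))$ of $\Lambda$. It is thus contained in $U$ when $x,y$ are close to $p$, and local maximality gives $z\in\Lambda$.
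\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{Lemma:Product}]
Cover $\Lambda$ by finitely many of the open neighborhoods given by Lemma \ref{Lemma:FirstOrder}. Let $C$ be the largest of their constants, and take $\delta>0$ smaller than a Lebesgue number of the cover.
\end{proof}

\end{document}
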